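# Collective Metrical Task Systems with Fewer Agents than States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosson and Massoulié proved that, on any $n$-point metric, a team of $n^2/\epsilon$ deterministic agents can match any randomized algorithm for metrical task systems up to a factor $1+\epsilon$. They asked whether $O(n)$ agents can achieve an order-optimal ratio. We show that $8n$ agents lose at most a factor $2$. We then show that even fewer agents suffice: any $\alpha$-competitive randomized algorithm yields, for every $k$, a team of $k$ agents with ratio $(1+\epsilon)\alpha+O(\epsilon^{-3}\log^4(2\alpha))\,n/k$. This determines the optimal ratio for every metric and every team size, up to a factor $O((\log\log n)^4)$. In particular, an $O(\log^2 n)$ ratio takes $\log n-2\log\log n+O(\log\log\log n)$ random bits, and both leading terms are optimal.

## 1 Introduction

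Randomization lowers the competitive ratio of metrical task systems from $2n-1$ [2] to $O(\log^2 n)$ [4]. This paper studies how much randomness that improvement requires, when all random bits are drawn before the first request.

*Metrical task systems (MTS).* Let $(X,d)$ be a metric space with $n\ge2$ points. At time $t$, an online algorithm receives a task $c(t)\in\mathbb R_+^X$, chooses a state $\rho(t)$, and pays $d(\rho(t-1),\rho(t))+c_{\rho(t)}(t)$. Let $\mathrm{OPT}$ be the least cost of any trajectory. The algorithm is $\alpha$-competitive if its expected cost is at most $\alpha\,\mathrm{OPT}+\mathrm{const}$. Throughout, "const" denotes a quantity independent of the tasks.

*Collective algorithms.* A *$k$-barely random* algorithm is the uniform distribution over $k$ deterministic algorithms. Equivalently, it is a team of $k$ agents that pays the average cost of its members. We write $\alpha_k(X)$ for the infimum of the ratios of such teams, and $\alpha_\infty(X)$ for the infimum over all randomized algorithms. Cosson and Massoulié [8] proved that $\alpha_k\le(1+\epsilon)\alpha_\infty$ when $k\ge n^2/\epsilon$, and that
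$$\alpha_k(X)\ \ge\ \max\{\alpha_\infty(X),\ (2n-1)/k\}.\tag{1}$$

### 1.1 Main contributions

The first result answers the question, left open in [8], of whether linearly many agents suffice.

**Theorem 1.1** (Section 3). *Suppose that $X$ admits an $\alpha$-competitive randomized algorithm. For every $\epsilon>0$ and every integer $k\ge4(1+\epsilon)(n-1)/\epsilon^2$, it admits a $k$-barely random algorithm that is $(1+\epsilon)\alpha$-competitive.*

A factor $2$ therefore takes $\lceil\log n\rceil+3$ bits, compared with $\lceil2\log n\rceil$ in [8]. The second result covers all team sizes.

**Theorem 1.2** (Section 4). *There is an absolute constant $\kappa$ with the following property. Suppose that $X$ admits an $\alpha$-competitive randomized algorithm. For every $\epsilon\in(0,1]$ and every $k\ge1$, it admits a $k$-barely random algorithm with ratio*
$$(1+\epsilon)\,\alpha+\frac{\kappa\log^4(2\alpha)}{\epsilon^3}\cdot\frac nk .$$

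Every $n$-point metric satisfies $\Omega(\log n)\le\alpha_\infty\le O(\log^2n)$ [3, 4]. Hence (1) is always tight up to a factor $O((\log\log n)^4)$. Combining Theorem 1.2 with (1) also gives the next two statements.

**Corollary 1.3.** *On every $n$-point metric, the least $k$ with $\alpha_k\le2\alpha_\infty$ satisfies*
$$\frac{2n-1}{2\alpha_\infty}\ \le\ k\ \le\ O\!\left(\frac{n\log^4(2\alpha_\infty)}{\alpha_\infty}\right)=o(n).$$

**Corollary 1.4.** *On every $n$-point metric, $\log n-2\log\log n+4\log\log\log n+O(1)$ random bits suffice for a ratio of $O(\log^2n)$, and $\log n-2\log\log n-O(1)$ bits are necessary.*

Two gaps remain. We do not remove the factor $\log^4(2\alpha)$. Also, the threshold $n^2/\epsilon$ of [8] is still better than ours when $\epsilon$ is much smaller than $1/n$.

### 1.2 Other applications

Two applications discussed in [8] improve accordingly. First, an oracle can name the best agent of a team, so the upper bound of Corollary 1.4 also holds for bits of advice.

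Second, suppose that each transfer of mass from $i$ to $j$ in fractional MTS carries an extra fixed fee $\tau d(i,j)$. A team of $8n$ agents transfers mass at least $1/(8n)$ at a time. It is therefore $4\alpha$-competitive whenever $\tau\le1/(8n)$, whereas [8] requires $\tau\le1/n^2$.

### 1.3 Related works

Barely random algorithms go back to Reingold, Westbrook and Sleator [11]. The closest work to ours is [8]. We take two ideas from it: the reduction to integer configurations, and a transport potential that compares the team, increased by a fixed offset, with a scaled fractional strategy. Coester and Cosson [6] develop a related rounding for the server problem on trees. For paging, trade-offs with an additive term inversely proportional to the team size are due to Komm and Královič [10], and Yan and Gan [12] give an exact formula. Those two results concern the uniform metric.

Our main addition to the potential of [8] is the energy of an electrical network. The network is the generalized resistive inverse of Coppersmith, Doyle, Raghavan and Snir [7], who used it to design random walks and memoryless online algorithms.

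Section 4 also borrows work functions [2], density nets [5] and region growing [1]. Keeping an algorithm away from nearly dominated states is in the spirit of the constrained algorithms of Fiat and Mendel [9].

### 1.4 Notations, definitions, and preliminaries

Logarithms are in base $2$, $D$ is the diameter of $X$, and $e_i$ is the unit mass at $i$. Inequalities between vectors are coordinatewise. Let $\mathrm{Lip}$ be the set of $1$-Lipschitz functions on $X$. For $z\in\mathbb R^X$ with zero sum, set
$$\|z\|=\max_{f\in\mathrm{Lip}}\langle f,z\rangle .$$
By Kantorovich duality, $\|z\|$ is the least cost of transporting $z^+$ to $z^-$. If $f$ attains the maximum and $h$ is an optimal plan, then $h_{ij}>0$ implies $f_i-f_j=d(i,j)$.

A sequence $x(\cdot)$ of nonnegative vectors of equal total mass has cost
$$\mathrm{Cost}(x)=\sum_{t}\big(\|x(t)-x(t-1)\|+\langle c(t),x(t)\rangle\big).$$
A *fractional strategy* chooses probability vectors online. A *configuration* is a nonnegative integer vector of total mass $k$. We use two published facts.

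* **[8, Propositions 2.1 and 2.2].** A randomized algorithm yields a fractional strategy of no greater cost. An online sequence of configurations $x(\cdot)$ yields a $k$-barely random algorithm of expected cost $\mathrm{Cost}(x)/k$.
* **[4].** Every metric with at most $m$ points, $m\ge2$, admits an $O(\log^2m)$-competitive randomized algorithm.

Initial positions affect only additive constants, so we leave them free.

**Paper outline.** Section 2 introduces the networks. Section 3 uses one network to prove Theorem 1.1. Section 4 uses many small, temporary networks to prove Theorem 1.2. Section 5 discusses lower bounds and open questions.

## 2 Electrical networks for metrical task systems

A *network* assigns a conductance $C_{ij}=C_{ji}\ge0$ to each pair of points. Its *energy*, *load* and *mass* are
$$E(f)=\sum_{\{i,j\}}C_{ij}(f_i-f_j)^2,\qquad u_i=\sum_jC_{ij}\,d(i,j),\qquad M=\sum_iu_i .$$
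All three are additive in the network. We say that the network *$\sigma$-controls* a pair $i,j$ if
$$(f_i-f_j)^2\le\sigma\,d(i,j)\,E(f)\qquad\text{for all }f\in\mathbb R^X .$$
This means that the effective resistance between $i$ and $j$ is at most $\sigma d(i,j)$. Adding conductance preserves control. By the AM–GM inequality, control implies
$$f_i-f_j-\tfrac12E(f)\le\tfrac\sigma2\,d(i,j)\qquad\text{for all }f\in\mathbb R^X.\tag{2}$$

The next proposition is due to [7]. We include a proof for completeness.

**Proposition 2.1.** *For every nonempty $N\subseteq X$ and $\sigma>0$, some network on $N$ has mass $2(|N|-1)/\sigma$ and $\sigma$-controls every pair in $N$.*

*Proof.* The case $|N|=1$ is trivial, and by scaling we may take $\sigma=1$. Fix $o\in N$ and restrict to functions on $N$ with $f_o=0$. Write $f_i-f_j=b_{ij}^\top f$. The energy then has matrix $L=\sum_{\{i,j\}} C_{ij}b_{ij}b_{ij}^\top$, of order $|N|-1$.

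Choose $C\ge0$ maximizing $\ln\det L-\sum_{\{i,j\}} C_{ij}d(i,j)$. This objective tends to $-\infty$ as $C$ becomes unbounded or $L$ becomes singular, so a maximizer exists. The first-order conditions give $b_{ij}^\top L^{-1}b_{ij}\le d(i,j)$, with equality when $C_{ij}>0$. The inequality yields control by Cauchy–Schwarz. The equality yields $\sum_{\{i,j\}} C_{ij}d(i,j)=\operatorname{tr}(L^{-1}L)=|N|-1$. ∎

## 3 Potential function method for linear-size teams

Consider a network of mass $M$, a configuration $x$, and a *target* $Y\in\mathbb R_+^X$ of total mass $k+M$. Define
$$\Phi(x,Y)=\max_{f\in\mathrm{Lip}}\Big\{\langle f,\,x+u-Y\rangle-\tfrac12E(f)\Big\}.\tag{3}$$
The objective is unchanged when a constant is added to $f$, so the maximum is attained. Directly from the definition,
$$\Phi\ge0,\qquad|\Phi(x,Y)-\Phi(x,Y')|\le\|Y-Y'\|.\tag{4}$$

With a uniform $u$ and no energy term, (3) is the potential of [8]. Their argument moves an agent only when a full unit of mass flows to a single destination. Guaranteeing this takes an offset of $n$ at each point, which is the source of the bound $n^2$. The energy term makes a move profitable even when the flow to its destination is tiny.

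> **Algorithm 1 (repair).** Given a network, a target $Y$ and a configuration $x$, repeat the following while some $\rho$ has $x_\rho>Y_\rho$. Move one agent from $\rho$ to a point $j\ne\rho$ that maximizes
> $$\big[\Phi(x,Y)-\Phi(x-e_\rho+e_j,Y)\big]\big/d(\rho,j).$$

**Theorem 3.1.** *Let $\sigma\in(0,1)$ and $k\ge1$. Every fractional strategy $y(\cdot)$ can be converted online into configurations $x(\cdot)$ with*
$$\frac{\mathrm{Cost}(x)}k\le\frac{1+2(n-1)/(\sigma k)}{1-\sigma/2}\,\mathrm{Cost}(y)+\mathrm{const}.$$

Theorem 1.1 follows by taking $\sigma=\epsilon/(1+\epsilon)$. The numerator is then at most $1+\epsilon/2$, and the denominator equals $(1+\epsilon/2)/(1+\epsilon)$.

*Proof.* Take the network of Proposition 2.1 with $N=X$, so that $M=2(n-1)/\sigma$. Set $Y(t)=(k+M)y(t)$. Obtain $x(t)$ by running Algorithm 1 from $x(t-1)$ with target $Y(t)$.

*Movement costs.* By Lemma 3.2(a) below, each move lowers $\Phi$ by at least $1-\sigma/2$ times its length. Since $\Phi\ge0$, each repair terminates. By (4), updating the target raises $\Phi$ by at most $(k+M)\|y(t)-y(t-1)\|$. Therefore
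$$(1-\sigma/2)\sum_t\|x(t)-x(t-1)\|\le\Phi(x(0),Y(0))+(k+M)\sum_t\|y(t)-y(t-1)\| .$$

*Service costs.* After the repair we have $x(t)\le Y(t)$, so $\langle c(t),x(t)\rangle\le(k+M)\langle c(t),y(t)\rangle$.

Together, the two bounds prove the theorem. ∎

Part (b) of the following lemma will be needed in Section 4.

**Lemma 3.2.** *Let $\sigma\in(0,1)$, and suppose that $x_\rho>Y_\rho$.*

*(a) If the network $\sigma$-controls all pairs in $\operatorname{supp}Y\cup\{\rho\}$, then some $j\ne\rho$ satisfies*
$$\Phi(x-e_\rho+e_j,Y)\le\Phi(x,Y)-(1-\sigma/2)\,d(\rho,j).$$

*(b) If it $\sigma$-controls all pairs in $\operatorname{supp}Y$, the same holds with $1-\sigma$ in place of $1-\sigma/2$.*

*Proof.* Let $f$ attain the maximum in (3), and let $g$ be the gradient of the objective at $f$:
$$g_i=x_i+u_i-Y_i-\sum_jC_{ij}(f_i-f_j).$$
The entries of $g$ sum to zero. Since $f$ is $1$-Lipschitz, we have $g\ge x-Y$.

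At any $f+\varphi\in\mathrm{Lip}$, the objective equals $\Phi(x,Y)+\langle g,\varphi\rangle-\frac12E(\varphi)$. Optimality over the convex set $\mathrm{Lip}$ gives $\langle g,\varphi\rangle\le0$. Thus $f$ also attains $\|g\|$.

Let $h$ be an optimal plan from $g^+$ to $g^-$, and let $J=\{j:h_{\rho j}>0\}$. This set is nonempty because $g_\rho>0$. Each $j\in J$ has $g_j<0$, so $j\ne\rho$ and $Y_j>0$. It also satisfies $f_\rho-f_j=d(\rho,j)$. After an agent moves from $\rho$ to $j\in J$, the objective at $f+\varphi$ becomes
$$\Phi(x,Y)-d(\rho,j)+\Big[\langle g,\varphi\rangle+\varphi_j-\varphi_\rho-\tfrac12E(\varphi)\Big].\tag{5}$$

In case (a), the bracket is at most $\frac\sigma2d(\rho,j)$ by (2). Maximizing over $\varphi$ proves the claim.

In case (b), we may assume $Y_\rho=0$, since otherwise (a) applies. Then $g_\rho\ge x_\rho\ge1$. The numbers $p_l=h_{\rho l}/g_\rho$ therefore form a probability distribution on $J$ with $p_l\le h_{\rho l}$.

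Whenever $h_{ab}>0$, we have $f_a-f_b=d(a,b)$, and hence $\varphi_a-\varphi_b\le0$ because $f+\varphi\in\mathrm{Lip}$. It follows that
$$\langle g,\varphi\rangle=\sum_{a,b}h_{ab}(\varphi_a-\varphi_b)\le\sum_{l\in J}p_l(\varphi_\rho-\varphi_l).$$
Choose $j\in J$ farthest from $\rho$. By (2), the bracket in (5) is at most
$$\sum_{l\in J}p_l\Big(\varphi_j-\varphi_l-\tfrac12E(\varphi)\Big)\le\frac\sigma2\sum_{l\in J}p_l\,d(j,l)\le\sigma\,d(\rho,j).\qquad∎$$

## 4 Local networks for teams of any size

In Section 3, the target carries an extra mass of order $n$, and each unit of it costs $\alpha\,\mathrm{OPT}$. We now make this mass cheaper. A permanent network is kept on only $n/\alpha$ landmarks. The other points are served by temporary networks of size $O(\alpha)$, whose extra mass follows a local algorithm of ratio $O(\log^2(2\alpha))$.

### 4.1 Construction

Fix the parameters
$$\delta=\epsilon/4,\qquad m=\min\{n,\lceil\alpha\rceil+1\}\ge2,\qquad\ell=\lceil\log m\rceil=O(\log(2\alpha)),\qquad\sigma_0=\frac{\delta^2}{800\,\ell}.$$

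*Small tasks.* We may assume that every $c_j(t)$ is at most the smallest nonzero distance. Indeed, split each task into equal pieces, which does not increase $\mathrm{OPT}$. Each agent simulates its run on the pieces, then serves the original task at the cheapest state where it served a piece. This increases neither its service cost nor its movement cost.

*Work function.* Let $w_0=0$ and
$$w_t(j)=\min_i\{w_{t-1}(i)+c_i(t)+d(i,j)\}.$$
Each $w_t$ is $1$-Lipschitz, and $w_{t-1}\le w_t\le w_{t-1}+c(t)$. Also $\min w_t\le\mathrm{OPT}$, so $w_t\le\mathrm{OPT}+D$. If $i$ attains the minimum defining $w_t(j)$, then
$$w_t(i)+d(i,j)\le w_t(j).\tag{6}$$
The set of *stable* points is
$$S_t=\{j:\ w_t(j)\le w_t(i)+(1-\delta)d(i,j)\ \text{ for all }i\}.$$
It contains the minimizers of $w_t$.

*Landmarks.* Let $r(j)$ be the least radius for which the closed ball around $j$ contains at least $m$ points. The function $r$ is $1$-Lipschitz and is at least the smallest nonzero distance.

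Scan the points by increasing $r$, and keep a point if its ball is disjoint from the balls of the points already kept. The resulting set $\Lambda$ has at most $n/m$ points. Every $j$ has a landmark $p(j)\in\Lambda$ with $d(j,p(j))\le2r(j)$.

The *permanent network* is given by Proposition 2.1 for $(\Lambda,\sigma_0)$. Either $m\ge\alpha$ or $|\Lambda|=1$, so its mass $M_0$ satisfies
$$\alpha M_0\le2n/\sigma_0.\tag{7}$$

*Patches.* A patch $P$ has a center $v_P$, a height $\tau_P$ and a node set $N_P$. Write $r_P=r(v_P)$. From its creation on, its *core* is
$$A_P(t)=\{j:\ w_t(j)+d(j,v_P)<\tau_P\}.$$
Cores shrink with time. The patch is *active* while its core is nonempty, which is equivalent to $w_t(v_P)<\tau_P$.

A point is *covered* if it lies in some core. Let $\theta(j)$ be the maximum of $0$ and of $\tau_P-d(j,v_P)$ over all patches created so far. Then $j$ is covered at time $t$ exactly when $w_t(j)<\theta(j)$.

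> **Algorithm 2 (creating patches at time $t$).** While some $v\in S_t$ is not covered:
>
> 1. Set $\eta=\delta r(v)/(6\ell)$ and $b(j)=\max\{\theta(j),w_t(j)\}$. For $1\le a\le2\ell+1$, let
> $$F_a=\{j:\ b(j)+d(j,v)<w_t(v)+a\eta\}.$$
> 2. Choose an even $a\in[2,2\ell]$ with $|F_{a+1}|\le2|F_{a-1}|$.
> 3. Create a patch with center $v$, height $w_t(v)+a\eta$ and node set $F_{a+1}\cup\{p(v)\}$.

We check that step 2 is possible. Since $v$ is stable and $2\ell+1\le3\ell$,
$$w_t(j)+d(j,v)<w_t(v)+(2\ell+1)\eta\quad\Longrightarrow\quad d(j,v)<3\ell\eta/\delta=r(v)/2 .$$
So all the sets $F_a$, and all cores of the new patch $P$, lie in
$$B_P=\{j:\ d(j,v)<r(v)/2\},$$
which has fewer than $m$ points. Also $v\in F_1$, because $v$ is not covered. If no suitable $a$ existed, we would get $|F_{2\ell+1}|>2^\ell\ge m$, a contradiction. The new patch covers $v$, so the loop terminates.

Each patch $P$ carries the network of Proposition 2.1 for $(N_P,\sigma_0)$. Its mass is $M_P\le2|N_P|/\sigma_0$.

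*The team.* Lemma 4.3 below provides a fractional strategy $y(t)$ supported on $S_t$. For each patch $P$, it also provides a fractional strategy $y^P(t)$ supported on $A_P(t)$ while $P$ is active.

The network at time $t$ is the sum of the permanent network and the networks of the active patches. The target is
$$Y(t)=(k+M_0)\,y(t)+\sum_{P\text{ active}}M_P\,y^P(t),$$
whose total mass is $k$ plus the mass of the current network. The team obtains $x(t)$ from $x(t-1)$ by Algorithm 1.

### 4.2 Analysis

*Proof of Theorem 1.2.* Every point of $\operatorname{supp}Y(t)$ is covered. By Lemma 4.1, the current network $\delta$-controls all pairs of such points. By Lemma 3.2(b), each move lowers $\Phi$ by at least $1-\delta$ times its length. In particular, each repair terminates.

*Movement costs.* Between two repairs, we remove the expired patches, update $y$ and the surviving $y^P$, and add the new patches. By (4), the updates raise $\Phi$ by at most the movement of these strategies, weighted by $k+M_0$ and $M_P$ respectively.

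Let $u^P$ and $E^P$ be the load and energy of the network of $P$. Adding or removing $P$ changes the objective in (3) by
$$\pm\Big(\langle f,\,u^P-M_Py^P\rangle-\tfrac12E^P(f)\Big).$$
Both $u^P$ and $M_Py^P$ have mass $M_P$ and are supported within distance $2r_P$ of $v_P$. For $f\in\mathrm{Lip}$, the first term is therefore at most $4r_PM_P$ in absolute value, and $\frac12E^P(f)\le r_PM_P$. So the creation and removal of $P$ together raise $\Phi$ by at most $10\,r_PM_P$.

*Service costs.* Since $x(t)\le Y(t)$, the service cost of the team is at most the sum of the service costs of $y$ and the $y^P$, with the same weights.

*Total cost.* Combining these bounds with $\Phi\ge0$ gives
$$(1-\delta)\,\mathrm{Cost}(x)\le(k+M_0)\,\mathrm{Cost}(y)+\sum_PM_P\big(\mathrm{Cost}(y^P)+10\,r_P\big)+\mathrm{const}.$$
By Lemma 4.3 and (7), the first term is at most $(k\alpha+2n/\sigma_0)\,\mathrm{OPT}/(1-\delta)+\mathrm{const}$. By Lemmas 4.3 and 4.2, the sum is at most
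$$O(\ell^2/\sigma_0)\sum_P|N_P|\,r_P\le O(\ell^4n/\delta^3)\,(\mathrm{OPT}+2D).$$
The ratio of the team is thus at most $\alpha/(1-\delta)^2+O(\ell^4/\delta^3)\,n/k$. Finally, $(1-\epsilon/4)^{-2}\le1+\epsilon$ for $\epsilon\in(0,1]$. ∎

**Lemma 4.1.** *The network at time $t$ $\delta$-controls every pair of covered points.*

*Proof.* Let $j,j'$ be covered, and put $s=d(j,j')$. Let $P$ and $P'$ be the oldest patches whose cores at time $t$ contain $j$ and $j'$, respectively. Both are active. By symmetry, assume that $P$ was created no later than $P'$. Let $v,\eta,a,b$ and $F_a$ refer to the creation of $P$.

No patch older than $P$ covers $j$ or $j'$ at time $t$, and $w$ is nondecreasing in time. Hence $b(j)\le w_t(j)$ and $b(j')\le w_t(j')$. In particular $b(j)+d(j,v)<\tau_P$, so $j\in F_a\subseteq N_P$. The same argument applied to $P'$ gives $j'\in N_{P'}$.

Suppose first that $s\le\eta/2$. Since $w_t$ is $1$-Lipschitz,
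$$b(j')+d(j',v)\le w_t(j)+d(j,v)+2s<\tau_P+\eta .$$
Thus $j'\in F_{a+1}\subseteq N_P$, and the network of $P$ controls the pair with constant $\sigma_0\le\delta$.

Suppose now that $s>\eta/2$, so that $r_P<12\ell s/\delta$. Since $r$ is $1$-Lipschitz, $j\in B_P$ and $j'\in B_{P'}$, we have
$$r_{P'}\le r_P+(r_P/2+s+r_{P'}/2),\qquad\text{that is,}\qquad r_{P'}\le3r_P+2s .$$
Consider the path $j,\ p(v_P),\ p(v_{P'}),\ j'$. Its first and last steps have lengths at most $5r_P/2$ and $5r_{P'}/2$. By the triangle inequality, its total length is at most
$$5r_P+5r_{P'}+s\le20\,r_P+11s\le251\,\ell s/\delta .$$
Its three steps are $\sigma_0$-controlled by the network of $P$, the permanent network, and the network of $P'$, respectively. By Cauchy–Schwarz,
$$(f_j-f_{j'})^2\le3\sigma_0\cdot\frac{251\,\ell s}\delta\,E(f)\le\delta\,s\,E(f).\qquad∎$$

**Lemma 4.2.** *Summing over all patches ever created, $\sum_P|N_P|\,r_P\le18\,\ell n\,(\mathrm{OPT}+2D)/\delta$.*

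*Proof.* When $P$ is created, each $j\in F_{a-1}$ satisfies $\tau_P-d(j,v_P)>b(j)+\eta\ge\theta(j)+\eta$. Also $|N_P|\le2|F_{a-1}|+1\le3|F_{a-1}|$. So $\sum_j\theta(j)$ grows by at least
$$\eta|N_P|/3=\delta\,r_P|N_P|/(18\ell).$$
This sum starts at $0$ and never decreases. Every height is at most $\mathrm{OPT}+2D$, so the sum never exceeds $n(\mathrm{OPT}+2D)$. ∎

**Lemma 4.3.** *(a) There is a fractional strategy $y(t)$ supported on $S_t$ with $\mathrm{Cost}(y)\le\alpha\,\mathrm{OPT}/(1-\delta)+\mathrm{const}$.*

*(b) For each patch $P$, there is a fractional strategy $y^P(t)$, defined while $P$ is active and supported on $A_P(t)$, with $\mathrm{Cost}(y^P)=O(\ell^2r_P)$.*

*Proof.* In both cases we exhibit a cheap trajectory in the required sets and apply Lemma 4.4.

(a) Let $T$ be the final time, and let $j_T$ minimize $w_T$. Going backwards, let $j_{t-1}$ minimize $w_{t-1}(\cdot)+(1-\delta)d(\cdot,j_t)$. By the triangle inequality, $j_t\in S_t$ for all $t$.

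By stability and (6), the minimum defining $w_t(j_t)$ is attained at $j_t$ itself. Hence
$$w_t(j_t)=w_{t-1}(j_t)+c_{j_t}(t)\ge w_{t-1}(j_{t-1})+(1-\delta)d(j_{t-1},j_t)+c_{j_t}(t).$$
Summing over $t$ shows that this trajectory costs at most $\mathrm{OPT}/(1-\delta)$. Apply Lemma 4.4 with $Z=X$ and $\gamma=\alpha$.

(b) Let $P$ have center $v$ and be active at times $t_0,\dots,t_1$. Set $i_{t_1+1}=v$. Going backwards, let $i_t$ attain the minimum defining $w_t(i_{t+1})$. By (6), the monotonicity of $w$ and backward induction,
$$w_t(i_t)+d(i_t,v)\le w_{t_1}(v)<\tau_P .$$
So $i_t\in A_P(t)$ for $t_0\le t\le t_1$. By telescoping, this trajectory costs at most
$$w_{t_1}(v)-w_{t_0-1}(i_{t_0})\le\big(\tau_P-w_{t_0}(v)\big)+c_v(t_0)+d(v,i_{t_0})\le\frac{r_P}3+r_P+\frac{r_P}2\le2r_P ,$$
where we used the assumption of small tasks. Apply Lemma 4.4 with $Z=B_P$ and $\Delta=r_P$. Since $|B_P|<m$, we may take $\gamma=O(\ell^2)$ by [4]. ∎

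The last lemma combines two standard reductions. A paging analogue of the first appears in [12, Lemma 2.2].

**Lemma 4.4.** *Let $Z$ be a finite metric space of diameter at most $\Delta$, where $\Delta>0$, that admits a $\gamma$-competitive randomized algorithm. Suppose that each task arrives with a nonempty allowed set $A(t)\subseteq Z$. Then some fractional strategy is always supported on $A(t)$ and costs at most $\gamma\,\mathrm{OPT}_A+(\gamma+1)\Delta$, where $\mathrm{OPT}_A$ is the least cost of a trajectory in the allowed sets.*

*Proof.* Start from a $\gamma$-competitive fractional strategy. The supremum of $\mathrm{Cost}-\gamma\,\mathrm{OPT}$ over finite task sequences is finite. Fix a sequence $\omega_0$ that comes within $\Delta$ of this supremum, and simulate it in advance. On any continuation $\omega$, the strategy pays at most
$$\gamma\big(\mathrm{OPT}(\omega_0\omega)-\mathrm{OPT}(\omega_0)\big)+\Delta\le\gamma\,\mathrm{OPT}(\omega)+(\gamma+1)\Delta .$$

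Now feed it modified tasks, in which every state outside $A(t)$ costs $\max_ic_i(t)+2\Delta$. The optimum for these tasks is at most $\mathrm{OPT}_A$. At each time, output its distribution with the forbidden mass $\mu_t$ relocated to an allowed state.

The relocation adds at most $2\Delta\sum_t\mu_t$ to the movement cost. The true service cost of the output is lower than the simulated service cost by at least the same amount. ∎

## 5 Discussion, lower bounds and open directions

### 5.1 Lower bounds on the number of agents

We recall the argument of [8] for (1). A member of a $\beta$-competitive team pays at most $k$ times the average, so it is a deterministic $k\beta$-competitive algorithm. By [2], this forces $k\beta\ge2n-1$ on every $n$-point metric.

A stronger bound applies to roundings that keep $x\le(1+\epsilon)ky$, as those of [8] and Theorem 1.1 do. Suppose that $\epsilon k<n-1$, fix a point $o$, and define the distribution $y$ by
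$$(1+\epsilon)k\,y=(k-1)e_o+\frac{1+\epsilon k}n\,\mathbf 1 .$$
Every integer vector below this one has mass at most $k-1$. Such roundings therefore require $k\ge(n-1)/\epsilon$, and Theorem 1.1 has the optimal dependence on $n$ among them. Theorem 1.2 avoids this obstruction because its agents may occupy states that $y$ does not use.

### 5.2 Conclusion and open directions

The natural remaining conjecture is that $\alpha_k(X)=\Theta(\alpha_\infty(X)+n/k)$ for all $X$ and $k$. Theorem 1.2 proves it when $k\ge n\log^4(2\alpha_\infty)/\alpha_\infty$, and misses it by at most a factor $O(\log^4(2\alpha_\infty))$ otherwise. Two of the four logarithms come from the local randomized algorithms, and two come from region growing.

A stronger question is whether $\alpha_k\le\alpha_\infty+O(n/k)$, as holds for paging [12]. We do not know whether even $O(n/\epsilon)$ agents always suffice for a factor $1+\epsilon$.

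## References

[1] B. Awerbuch and D. Peleg. Sparse partitions. *FOCS*, 1990.

[2] A. Borodin, N. Linial and M. Saks. An optimal on-line algorithm for metrical task system. *J. ACM*, 1992.

[3] S. Bubeck, C. Coester and Y. Rabani. The randomized $k$-server conjecture is false! *STOC*, 2023.

[4] S. Bubeck, M. B. Cohen, J. R. Lee and Y. T. Lee. Metrical task systems on trees via mirror descent and unfair gluing. *SIAM J. Comput.*, 2021.

[5] T.-H. H. Chan, M. Dinitz and A. Gupta. Spanners with slack. *ESA*, 2006.

[6] C. Coester and R. Cosson. Randomized $k$-server in polynomial time. arXiv:2605.01497.

[7] D. Coppersmith, P. Doyle, P. Raghavan and M. Snir. Random walks on weighted graphs and applications to on-line algorithms. *J. ACM*, 1993.

[8] R. Cosson and L. Massoulié. Barely random algorithms and collective metrical task systems. arXiv:2403.11267.

[9] A. Fiat and M. Mendel. Better algorithms for unfair metrical task systems and applications. *SIAM J. Comput.*, 2003.

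[10] D. Komm and R. Královič. Advice complexity and barely random algorithms. *RAIRO Theor. Inform. Appl.*, 2011.

[11] N. Reingold, J. Westbrook and D. Sleator. Randomized competitive algorithms for the list update problem. *Algorithmica*, 1994.

[12] R. Yan and T. Gan. How much initial randomness does paging need? arXiv:2612.40597.
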